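# Lefschetz pencils with prescribed fundamental group and nearly minimal genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finitely presented group with $n\ge1$ generators is the fundamental group of a Lefschetz pencil of genus $n+3$, whatever the number and length of its relators. For a finitely presented quotient of the genus-$h$ surface group, genus $h+4$ suffices. This determines the minimal pencil genus of every finitely presented group to within 4. For Lefschetz fibrations we obtain the bounds $n+1$ and $h+2$ and prove that both are sharp. We also answer negatively a question of Baykur on first Betti numbers.

## 1. Introduction

All Lefschetz fibrations are over $S^2$ and relatively minimal. Let $\Sigma_h$ be the closed oriented surface of genus $h$, and put $\pi_h=\pi_1(\Sigma_h)$. For a finitely presented group $\Gamma$, define:

- $g(\Gamma)$, the least genus of a Lefschetz fibration with a section and fundamental group $\Gamma$ [Kor];
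- $g_P(\Gamma)$, the least genus of a Lefschetz pencil on a closed symplectic 4-manifold with fundamental group $\Gamma$ [KM];
- $h(\Gamma)$, the least $h$ such that $\Gamma$ is a quotient of $\pi_h$.

The fiber group surjects onto $\Gamma$, so $h(\Gamma)\le g(\Gamma)\le g_P(\Gamma)$.

### Previous results

Suppose $\Gamma$ has a presentation with $n$ generators and $k$ relators. Let $l$ be the largest syllable length of a relator ($l=1$ if $k=0$), and let $l'$ be the sum of the syllable lengths.

Kobayashi and Monden [KM] realized $\Gamma$ by a genus-$g$ fibration with two disjoint $(-1)$-sections for every
$$g\ge 4(n+l-1)+k.$$
To my knowledge this is the best general bound on $g_P(\Gamma)$.

More is known if $(-1)$-sections are not required. Following [ABKP], Korkmaz [Kor] proved $g(\Gamma)\le 2(n+l'-k)$, and Kobayashi [Kob] proved $g(\Gamma)\le 2n+l-1$. For the free group $F_n$ both give $2n$. The recent low-slope fibrations of Altunöz and Çengel [AC] have genus $3n$, but require a presentation in which each generator occurs at most once in each relator. None of these bounds depends on the rank of $\Gamma$ alone.

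For first Betti numbers, Baykur constructed nontrivial examples with $b_1=g+1$. He asked whether $b_1\le g+1$ holds for every nontrivial genus-$g$ pencil [B, Question 20]. The known upper bound is $b_1\le 2g-2$; see [Kn].

### New results

**Theorem A.** *Let $\Gamma$ be a finitely presented group. Suppose that either*

*(a) $\Gamma$ is generated by $n\ge1$ elements and $g\ge n+3$, or*

*(b) $\Gamma$ is a quotient of $\pi_h$ and $g\ge h+4$.*

*Then there are genus-$g$ Lefschetz fibrations with two disjoint $(-1)$-sections, fundamental group $\Gamma$, and arbitrarily many singular fibers.*

Since $n+3\le4n$, part (a) contains the main theorem of [KM]. It is strictly stronger unless $(n,k)=(1,0)$.

**Theorem B.** *Let $\Gamma$ be finitely presented. Suppose that $\Gamma$ is generated by $n\ge1$ elements and $g\ge n+1$, or that $\Gamma$ is a quotient of $\pi_h$ and $g\ge h+2$. Then there is a nontrivial genus-$g$ Lefschetz fibration with a section and fundamental group $\Gamma$.*

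**Theorem C.** *Both bounds in Theorem B are sharp:*

1. *$g(F_n)=n+1$ for all $n\ge1$.*
2. *For $h\ge2$, the group $\Gamma_h=\pi_h/[\pi_h,[\pi_h,\pi_h]]$ has $g(\Gamma_h)=h+2$.*

Blowing down the sections in Theorem A gives pencils on symplectic manifolds [GS]. This yields two corollaries.

**Corollary D.** *Every nontrivial finitely presented group satisfies*
$$\tfrac12\operatorname{rank}\Gamma\le h(\Gamma)\le g_P(\Gamma)\le\min\{\operatorname{rank}\Gamma+3,\ h(\Gamma)+4\}.$$

**Corollary E.** *For every $g\ge4$ there are a nontrivial genus-$g$ pencil with $b_1=2g-8$ and a nontrivial genus-$g$ fibration with $b_1=2g-4$. In particular, Baykur's question has a negative answer for every $g\ge10$.*

For Corollary E, take $\Gamma=\pi_{g-4}$ in Theorem A and $\Gamma=\pi_{g-2}$ in Theorem B.

I do not know whether the constants 3 and 4 in Theorem A are optimal. By Theorem C, neither can be lowered by more than 2.

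### Method

We order mapping classes using only twists about curves that die in $\Gamma$. We first construct surfaces on which a fixed power of the boundary multitwist dominates *all* powers of one such twist (§3, §4). This leaves room for any number of relators (§5). We then add 2 to the genus and reduce the boundary exponent to 1 (§6).

The commutator trick in Lemmas 1 and 4 comes from work on arbitrarily long positive factorizations [BKM, BV, DKP, BMV]. Positive maps that swap subsurfaces were used in [BV]. Imposing relators by curves that meet a vanishing cycle once is an idea used in [ABKP, Kor].

## 2. Preliminaries

Surfaces are compact, connected and oriented, and curves are simple and closed. The group $\operatorname{Mod}(S)$ fixes $\partial S$ pointwise, and $t_c$ is the right-handed Dehn twist about $c$. We write $\Delta_S$ for the product of the boundary twists, which is central. We write $\widehat S$ for $S$ with its boundary capped by discs.

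### Standard facts

We use the braid, lantern and chain relations [FM]. We also use the star relation [Ge]: the boundary multitwist of a three-holed torus is a product of twelve right-handed twists about nonseparating curves. Capping a boundary component with a once-marked disc gives a homomorphism whose kernel is generated by that boundary twist [FM, §3.6].

Let $S$ have genus $g\ge2$ and boundary components $\partial_1,\dots,\partial_b$, with $b\ge1$. Suppose
$$t_{\partial_1}^{k_1}\cdots t_{\partial_b}^{k_b}=t_{v_1}\cdots t_{v_r},$$
where each $v_i$ is essential in $\widehat S$. This relation defines a genus-$g$ Lefschetz fibration with disjoint sections of squares $-k_i$. Its fundamental group is $\pi_1(\widehat S)/\langle\!\langle v_1,\dots,v_r\rangle\!\rangle$. See [GS] or [KM, §4].

### Braids and double covers

Let $D$ be a disc with marked points $z_1,\dots,z_r$ in order on a line. Let $s_i$ be the right-handed half twist on $[z_i,z_{i+1}]$. Let $T_i$ be the Dehn twist about a round curve enclosing $z_i,\dots,z_r$, so that $T_1$ is the boundary twist. We have the classical identity
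$$T_i=T_{i+1}\cdot\bigl(s_i\cdots s_{r-2}\,s_{r-1}^2\,s_{r-2}\cdots s_i\bigr).\tag{1}$$
The word in parentheses is a product of $r-i$ right-handed Dehn twists, each about a curve enclosing $z_i$ and exactly one other marked point.

Consider the double cover of $D$ branched over a positive even number of the $z_i$. A braid preserving the branch set has a unique lift fixing the boundary pointwise, and lifting is a homomorphism. The following rules hold.

- A half twist between two branch points lifts to the Dehn twist about the preimage of its arc.
- A twist about a curve enclosing an even number of branch points lifts to the product of the twists about its two preimages.
- A twist about a curve enclosing an odd number of branch points lifts to the identity over the outside, a right-handed half rotation over the twisting annulus, and the deck involution over the inside.

### An order on mapping classes

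Let $K$ be a normal subgroup of $\pi_1(S)$. Call a curve *null* if its conjugacy class lies in $K$. Let $G\subset\operatorname{Mod}(S)$ be the group generated by twists about null curves. Such a twist changes a loop only by inserting conjugates of elements of $K$. Hence $G$ preserves the set of null curves.

Fix a $G$-invariant set of null curves, called *admissible*. Until §6, all null curves are admissible. An element of $G$ is *positive* if it is a possibly empty product of right-handed twists about admissible curves. For $x,y\in G$, write
$$x\le y\quad\Longleftrightarrow\quad x^{-1}y\text{ is positive}.$$

The positive elements form a conjugation-invariant monoid in $G$. Thus $\le$ is reflexive, transitive, and invariant under left and right multiplication. In particular, **inequalities may be multiplied, and deleting positive factors from a word decreases it.**

**Lemma 1.** *Let $x,y,b$ be admissible curves. Suppose $x$ and $y$ are disjoint and each meets $b$ transversely once. Put $\phi=t_bt_xt_yt_b$. Then $\phi t_x=t_y\phi$, $\phi t_y=t_x\phi$, and*
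$$t_y^mt_x^{-m}\le\phi\qquad\text{for all }m\in\mathbb Z.$$

*Proof.* The braid relations give $t_bt_yt_xt_bt_x=t_bt_yt_bt_xt_b=t_yt_bt_yt_xt_b$. This is the first identity, and the second is symmetric. Since $\phi^{-1}\le1$, we get $t_y^mt_x^{-m}=\phi\,(t_x^m\phi^{-1}t_x^{-m})\le\phi$. ∎

**Lemma 2.** *Let $x$ be a curve in a planar surface $\Pi$. For some $j\ge1$, the element $t_x^{-1}\Delta_\Pi^j$ is a product of right-handed Dehn twists.*

*Proof.* We may assume $x$ does not bound a disc. View $\Pi$ as a disc with holes and cap the holes with marked discs. After a change of coordinates, $t_x$ becomes some $T_i$. By (1), $T_i^{-1}T_1$ is a product of right-handed twists. Lifting to $\Pi$ shows that $t_x$ times a product of right-handed twists is a product of powers of boundary twists. Multiply by further boundary twists to make all exponents equal. ∎

**Definition.** A *reservoir* consists of a surface $Z$ with two boundary components $d,e$, a normal subgroup $K\subset\pi_1(Z)$, and two curves $a,b$ meeting transversely once. We require that $a,b,d,e$ are null and that there is $k\ge1$ with
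$$t_a^m\le\Delta_Z^k\qquad\text{for all }m\ge0.\tag{2}$$
Its *group* is $\pi_1(Z)/K$. We denote by $H$ a regular neighborhood of $a\cup b$, which is a one-holed torus.

Enlarging $K$ preserves (2). So a reservoir for a group is also a reservoir for each of its quotients.

## 3. Free groups

**Proposition 3.** *For every $n\ge1$ there is a reservoir of genus $n+1$ with group $F_n$.*

*Proof.* Let $Y$ have genus $n$ and boundary $d\cup e$. Choose disjoint curves $u_1,\dots,u_n$ with connected planar complement. Recording signed crossings with them defines a surjection $\pi_1(Y)\to F_n$.

Let $v$ be a parallel copy of $u_1$. Form $Z$ by replacing a disc between $u_1$ and $v$ with a one-holed torus $H\supset a\cup b$. Let $K$ be the kernel of $\pi_1(Z)\to\pi_1(Y)\to F_n$, where the first map collapses $H$.

Put $\Delta=\Delta_Z$ and $L=\langle t_a,t_b\rangle$. Call a subset of $G$ *bounded* if it has an upper bound of the form $\Delta^j\ell$ with $j\ge1$ and $\ell\in L$. Since $\Delta$ is central, a product of two bounded sets is bounded.

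It suffices to show that $L$ is bounded. Indeed, if $\Delta^k\ell_0$ bounds $L$, then $t_a^m\ell_0\le\Delta^k\ell_0$ for all $m$, which gives (2).

In Steps 1–3, let $(w_1,\dots,w_n)$ be either $(u_1,u_2,\dots,u_n)$ or $(v,u_2,\dots,u_n)$. Cutting $Z$ along the $w_i$ gives a torus $S$ with $2n+2$ holes. It contains $H$, and all its curves are null. Put $M=t_{w_1}\cdots t_{w_n}$, which commutes with $L$.

**Step 1: the conjugating elements.** Call a curve $x\subset S$ *horizontal* if it misses $a$ and meets $b$ once. For such $x$, put $\phi_x=t_bt_at_xt_b$. Apply Lemma 2 to $S$ cut along $a$. It gives $t_x\le(\Delta M^2t_a^2)^j$ for some $j\ge1$. Hence
$$\phi_x\le(\Delta M^2)^j\,t_bt_a^{2j+1}t_b.\tag{3}$$

**Step 2: a lantern around $w_i$.** Picture $S$ as a flat torus with $a$ horizontal, $b$ vertical, and the holes at distinct heights. The two holes coming from $w_i$ lie in disjoint horizontal bands that miss $a$ and all other holes. These bands are pairs of pants.

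In $Z$ the two bands join along $w_i$ to form a four-holed sphere with horizontal boundary curves $x_1,\dots,x_4$. Every curve in this sphere is null, because its boundary curves are null. The lantern relation therefore gives
$$t_{w_i}\le t_{x_1}t_{x_2}t_{x_3}t_{x_4}.$$
The curves $a,x_1,\dots,x_4$ are disjoint. By Lemma 1 and (3), for all $m\ge0$,
$$t_{w_i}^mt_a^{-4m}\le\prod_{r=1}^4t_{x_r}^mt_a^{-m}\le\prod_{r=1}^4\phi_{x_r}\le(\Delta M^2)^{j_i}\ell_i.\tag{4}$$
Here $j_i\ge1$ and $\ell_i\in L$ do not depend on $m$.

**Step 3: removing $M$.** Multiplying (4) over $i$ gives
$$M^mt_a^{-4nm}\le\Delta^jM^{2j}\ell,$$
with $j$ and $\ell\in L$ independent of $m$. Taking $m=2j+1$ yields $M\le\Delta^j\ell\,t_a^{4n(2j+1)}$. So $\{M\}$ is bounded. By (3) and (4), each $\{\phi_x\}$ and each set $\{t_{w_i}^mt_a^{-4m}:m\ge0\}$ is bounded.

Using both choices of the system $(w_i)$, we conclude that
$$\{t_{u_1}^mt_a^{-4m}:m\ge0\}\quad\text{and}\quad\{t_v^mt_a^{-4m}:m\ge0\}\quad\text{are bounded.}\tag{5}$$

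**Step 4: the chain relation.** The curves $u_1$ and $v$ bound a two-holed torus containing $H$. It is a neighborhood of a chain $a,b,a'$ with $a'$ horizontal. Put $A=t_at_{a'}$. By Lemma 1, $\phi_{a'}=t_bAt_b$ commutes with $A$. The chain relation gives
$$t_{u_1}t_v=(At_b)^4=A^2\phi_{a'}^2.$$
Therefore
$$\Theta:=t_{u_1}t_vA^{-4}=(\phi_{a'}A^{-1})^2=(t_b\cdot At_bA^{-1})^2\ge t_b.$$
Since $\Theta$ commutes with $t_a$, we also have $\Theta\ge t_at_bt_a^{-1}$. Thus
$$\Theta^2\ge t_bt_at_bt_a^{-1}=t_at_b.$$
Each of $t_a^{\pm1},t_b^{\pm1}$ is at most $t_at_b$. So every element of $L$ is at most $\Theta^m$ for some $m\ge0$. Finally,
$$\Theta^m=(t_{u_1}^mt_a^{-4m})(t_v^mt_a^{-4m})(t_a^{4m}t_{a'}^{-4m}).$$
The first two factors range over bounded sets by (5), and the third is at most $\phi_{a'}$ by Lemma 1. Hence $L$ is bounded. ∎

## 4. Surface groups

**Lemma 4.** *Let $U$ have genus two and one boundary component $\delta$, with all curves admissible. Let $H_1,H_2$ be disjoint one-holed tori in its interior.*

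1. *There is a positive $\sigma\in\operatorname{Mod}(U)$ that exchanges $H_1$ and $H_2$ and satisfies $\sigma^2=t_\delta$.*
2. *Every $\lambda\in\operatorname{Mod}(H_1)\times\operatorname{Mod}(H_2)$ satisfies $\lambda\le t_\delta^{16}$.*

*Proof.* Realize $U$ as a neighborhood of a chain $c_1,\dots,c_5$ with one boundary component capped. The complement of two disjoint one-holed tori in $U$ is a pair of pants. So we may take $H_1,H_2$ to be neighborhoods of $c_1\cup c_2$ and $c_4\cup c_5$. Write $t_i=t_{c_i}$.

Let $\sigma=t_1(t_2t_1)\cdots(t_5t_4t_3t_2t_1)$, the image of the Garside element. It satisfies $\sigma t_i\sigma^{-1}=t_{6-i}$ and $\sigma^2=(t_1\cdots t_5)^6=t_\delta$. This proves the first assertion.

It also shows $t_1\le t_\delta$. By conjugation, $t_c\le t_\delta$ for every nonseparating curve $c$.

Let $u,v$ bound a neighborhood of $c_1\cup c_2\cup c_3$. Each of them misses $c_3$ and meets $c_4$ once. The chain relation gives $t_ut_v=(t_1t_2t_3)^4\ge t_1t_2t_3^2$. By Lemma 1, for all $m\ge0$,
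$$(t_1t_2)^m\le(t_u^mt_3^{-m})(t_v^mt_3^{-m})\le(t_4t_3t_ut_4)(t_4t_3t_vt_4)\le t_\delta^8.$$
Every element of $\operatorname{Mod}(H_1)=\langle t_1,t_2\rangle$ is at most some $(t_1t_2)^m$, hence at most $t_\delta^8$. Conjugating by $\sigma$ gives the same bound for $H_2$. Multiplying the two bounds proves the second assertion. ∎

**Proposition 5.** *For every $h\ge0$ there is a reservoir of genus $h+2$ with group $\pi_h$.*

*Proof.* Take $r=2h+3$ marked points in $D$. Let $Y$ be the double cover branched over $z_2,\dots,z_r$. It has genus $h$ and two boundary components $d,e$. Let $p_1,p_2$ be the preimages of $z_1$.

Lifting (1) with $i=1$ gives
$$t_dt_e=t_\epsilon t_{\epsilon'}\,\tau_1\cdots\tau_{2h+2}\qquad\text{in }\operatorname{Mod}(Y,\{p_1,p_2\}).\tag{6}$$
Here $t_\epsilon t_{\epsilon'}$ is the lift of $T_2$. The curves $\epsilon,\epsilon'$ become boundary parallel when $p_1,p_2$ are forgotten. Each $\tau_i$ is the lift of a twist about a curve enclosing $z_1$ and one branch point. So $\tau_i$ is the right-handed half twist in a disc $D_i\subset Y$ containing $p_1$ and $p_2$.

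Form $Z$ by replacing small discs around $p_1,p_2$ with one-holed tori $H_1,H_2$. Choose $a,b$ meeting once in $H=H_1$. Let $K$ be the kernel of
$$\pi_1(Z)\to\pi_1(Y)\to\pi_1(\widehat Y)=\pi_h.$$
The curves $a,b,d,e,\epsilon,\epsilon'$ are null. Each disc $D_i$ becomes a genus-two subsurface $U_i\supset H_1\cup H_2$, all of whose curves are null. Let $\sigma_i\in\operatorname{Mod}(U_i)$ be given by Lemma 4.

Collapsing $H_1$ and $H_2$ maps the stabilizer of the multicurve $\partial H_1\cup\partial H_2$ in $\operatorname{Mod}(Z)$ to $\operatorname{Mod}(Y,\{p_1,p_2\})$. The kernel is $\Lambda=\operatorname{Mod}(H_1)\times\operatorname{Mod}(H_2)$, by the cutting and capping sequences [FM, §3.6].

The image of $\sigma_i$ is $\tau_i$. Indeed, its square is the boundary twist in the infinite cyclic group $\operatorname{Mod}(D_i,\{p_1,p_2\})$. So (6) gives
$$W:=t_\epsilon t_{\epsilon'}\sigma_1\cdots\sigma_{2h+2}=\Delta_Z\lambda\qquad\text{for some }\lambda\in\Lambda.$$
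We have $W\ge\sigma_1$. Apply Lemma 4 in $U_1$ to the element $t_a^m\lambda^{32}\in\Lambda$:
$$t_a^m\lambda^{32}\le t_{\partial U_1}^{16}=\sigma_1^{32}\le W^{32}=\Delta_Z^{32}\lambda^{32}.$$
Cancelling $\lambda^{32}$ proves (2) with $k=32$. ∎

## 5. Inserting the relators

**Lemma 6.** *Let $Z$ be a reservoir whose group is finitely presented. There are nonseparating curves $R_1,\dots,R_s$ such that $a,b,R_1,\dots,R_s$ normally generate $K$ and*
$$V:=t_at_bt_{R_1}\cdots t_{R_s}\le\Delta_Z^{k(s+2)}.\tag{7}$$

*Proof.* We first show that every conjugacy class in
$$\pi_1(Z)/\langle\!\langle a,b\rangle\!\rangle=\pi_1(Z/H)$$
is represented by a simple closed curve in $Z$ meeting $a$ once.

Cut $Z$ along $a$ and collapse the two new boundary circles to points $p_+,p_-$. In the resulting surface $Z'$, the torus $H$ has become a disc containing $p_\pm$. Collapsing this disc gives $Z/H$. So the given class is the image of a path in $Z'$ from $p_+$ to $p_-$.

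Put the path in general position. At the first double point met from $p_+$, push the other strand back along the initial segment and across $p_+$. This is a homotopy in $Z'$ relative to the endpoints. It removes one double point and creates none. Repeating gives an embedded arc, which closes up in $Z$ to the required curve.

Since $\pi_1(Z)/K$ is finitely presented, $K$ is normally generated by finitely many elements. Represent their images in $\pi_1(Z/H)$ by curves $R_i$ as above. As $a,b\in K$, the $R_i$ are null, and $a,b,R_1,\dots,R_s$ normally generate $K$.

Each of $b,R_1,\dots,R_s$ is null and meets $a$ once. By the braid relation, its twist is conjugate to $t_a$ in $G$, so it is at most $\Delta_Z^k$. Multiplying gives (7). ∎

**Proof of Theorem B.** The group $\Gamma$ is a quotient of $F_{g-1}$ or of $\pi_{g-2}$. By Proposition 3 or 5, there is a genus-$g$ reservoir $Z$ with group $\Gamma$. By (7), a power of $t_dt_e$ is a product of right-handed twists about null curves, including $a,b,R_1,\dots,R_s$.

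Cap $e$ with a disc. Discard the twists that become trivial, and move the twists about curves parallel to $d$ to the other side of the relation. This writes a power of $t_d$ as a product of twists about curves essential in $\widehat Z$. These curves are null and still include $a,b,R_1,\dots,R_s$. Since $d,e\in K$, the resulting fibration with section has fundamental group $\pi_1(Z)/K=\Gamma$. ∎

## 6. Obtaining $(-1)$-sections

Under either hypothesis of Theorem A, Proposition 3 or 5 gives a reservoir $Z$ of genus $g-2$ with group $\Gamma$.

Join $H$ to $d$ and to $e$ by disjoint arcs. Let $Z_0$ be a regular neighborhood of the union of $H$, $d$, $e$ and these arcs. It is a three-holed torus with boundary $d\cup e\cup q$, and all its curves are null. In particular, $\operatorname{Mod}(Z_0)$ maps into $G$. Conjugating (2) gives
$$t_c^m\le\Delta_Z^k\qquad\text{for all }m\ge0\text{ and all nonseparating curves }c\text{ of }Z_0.\tag{8}$$
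The star relation now gives $1\le\Delta_Zt_q\le\Delta_Z^{12k}$. Hence
$$t_q^{\pm1}\le\Delta_Z^{12k}.\tag{9}$$

### A relation in genus three

Take the double cover of $D$ branched over eight points $z_1,\dots,z_8$. It has genus three and boundary $\partial_1\cup\partial_2$. Remove a small disc around the preimage of $z_8$. Call the result $Q$ and its new boundary component $q$. For $1\le i\le6$, let $c_i$ be the preimage of $[z_i,z_{i+1}]$, and put $t_i=t_{c_i}$.

The curve of $T_5$ encloses four branch points. Its two preimages, together with $q$, bound a three-holed torus in which $c_5$ is nonseparating. Identify this torus with $Z_0$, so that the two preimages become $d$ and $e$. The curve $c_4$ meets each of $d,e,c_5$ once.

The twist $s_7^2=T_7$ lifts to a product $t_xt_{x'}$, where $x$ and $x'$ each meet $c_6$ once. For $1\le i\le4$, put
$$J_i=t_it_{i+1}\cdots t_6\,t_xt_{x'}\,t_6\cdots t_{i+1}t_i.$$
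Lift (1) for $i=4,3,2,1$, keeping the preimage of $z_8$ marked. Passing to $\operatorname{Mod}(Q)$ introduces only a power of $t_q$. So for some integer $\nu$,
$$t_{\partial_1}t_{\partial_2}\,t_q^{\nu}=t_dt_e\,J_4J_3J_2J_1.\tag{10}$$

Put $J=J_4$. After capping $q$ with a marked disc, $t_dt_eJ$ is the lift of $T_4$. The curve of $T_4$ encloses five branch points, so this lift acts on $d\cup e$ as the deck involution. Thus $J$ exchanges $d$ and $e$:
$$Jt_d=t_eJ,\qquad Jt_e=t_dJ.\tag{11}$$

### The fiber

Let $\Sigma=Z\cup_{Z_0}Q$. This is $Z$ with a four-holed torus attached along $d$ and $e$. It has genus $g$ and boundary $\partial_1\cup\partial_2$.

Let $K_\Sigma$ be the kernel of
$$\pi_1(\Sigma)\to\pi_1(\Sigma/Q)=\pi_1(Z/Z_0)\to\Gamma.$$
All curves of $Q$ and all null curves of $Z$ are null for $K_\Sigma$. On $\Sigma$, call a curve *admissible* if it is null and essential in $\widehat\Sigma$.

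The curves $c_i,x,x',d,e$ are nonseparating, hence admissible. Since $d$ and $e$ are essential, $\pi_1(Z)$ injects into $\pi_1(\widehat\Sigma)$. So a null curve of $Z$ either has trivial twist or is admissible in $\Sigma$. Therefore (7), (8) and (9) remain valid on $\Sigma$.

**Proposition 7.** *Put $C=t_1t_2t_3t_4$. Then $\Delta_Z^m\,C\le\Delta_\Sigma$ for every $m\ge0$.*

*Proof.* Deleting letters gives $J_3\ge J$, $J_2\ge J$ and $J_1\ge C$. It also gives $J\ge t_4$ and $J\ge t_5t_4$. Put $\phi=t_4t_dt_5t_4$. By (10) and (11),
$$\Delta_\Sigma t_q^\nu\ \ge\ t_dt_eJ^3C\ =\ (J\,t_dt_e\,J)\,JC\ \ge\ \phi JC.$$
By Lemma 1, $t_5\phi=\phi t_d$. Using (11) again, for $m\ge0$,
$$t_5^{2m}\Delta_\Sigma t_q^\nu\ \ge\ \phi\,t_d^{2m}JC\ =\ \phi\,t_d^m\,J\,t_e^m\,C\ \ge\ \Delta_Z^mC.$$
By (8) and (9), the left side is at most $\Delta_Z^\kappa\Delta_\Sigma$, where $\kappa=k+12k|\nu|$ does not depend on $m$. Replace $m$ by $m+\kappa$ and cancel $\Delta_Z^\kappa$. ∎

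**Proof of Theorem A.** By (7) and Proposition 7, $V^mC\le\Delta_\Sigma$ for every $m\ge1$. That is,
$$t_{\partial_1}t_{\partial_2}=(t_at_bt_{R_1}\cdots t_{R_s})^m\;t_1t_2t_3t_4\;P_m,$$
where $P_m$ is a product of right-handed twists about admissible curves. This defines a genus-$g$ Lefschetz fibration with two disjoint $(-1)$-sections and more than $m$ singular fibers.

All vanishing cycles lie in $K_\Sigma$, and we check that they normally generate it. Killing $a,b,R_1,\dots,R_s$ kills the image of $K$, and in particular that of $\pi_1(Z_0)$. The surface $Q$ deformation retracts to $Z_0\cup c_1\cup\dots\cup c_4$. So killing $c_1,\dots,c_4$ as well kills $\pi_1(Q)$. What remains is $\pi_1(Z/Z_0)$ modulo the image of $K$, which is $\Gamma$.

Since $\partial_1,\partial_2\subset Q$, capping them adds no relation. The total space therefore has fundamental group $\Gamma$. ∎

## 7. Sharpness

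Let $X\to S^2$ be a genus-$g$ Lefschetz fibration with a section. Let $v_i\in H_1(\Sigma_g;\mathbb Z)$ be the classes of its vanishing cycles, and let $E$ be their span. Then $E$ is the kernel of the surjection $\rho:H_1(\Sigma_g)\to H_1(X)$.

**Proof of Theorem C(1).** Suppose $\pi_1(X)\cong F_n$. Since $H^2(F_n;\mathbb Q)=0$, the group $H^1(F_n;\mathbb Q)$ pulls back to an $n$-dimensional isotropic subspace of $H^1(\Sigma_g;\mathbb Q)$. Hence $g\ge n$.

If $g=n$, the annihilator $E\otimes\mathbb Q$ of this subspace is Lagrangian. The product of the monodromy twists then acts on homology by
$$y\mapsto y\pm\sum_i\langle y,v_i\rangle v_i.$$
This map is the identity. Pairing with $y$ gives $\sum_i\langle y,v_i\rangle^2=0$ for all $y$. So $E=0$, which contradicts $\operatorname{rank}E=n\ge1$. Thus $g\ge n+1$, and Theorem B gives equality. ∎

For the second part we use two published results. Let $n_0$ and $n_1$ be the numbers of nonseparating and separating vanishing cycles.

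- The number $\operatorname{sign}(X)+n_1$ is the signature of the surface bundle obtained by removing neighborhoods of the singular fibers. By Meyer's formula, it depends only on the symplectic representation on the homology of the fiber, and is unchanged by adding a trivial orthogonal summand. In genus one it equals $-2n_0/3$. See [Me, En].
- A nontrivial relatively minimal fibration of genus $g\ge2$ satisfies $2\chi(X)+3\operatorname{sign}(X)\ge4-4g$ [St].

**Proof of Theorem C(2).** The group $\Gamma_h$ is finitely generated and nilpotent, hence finitely presented. Theorem B gives $g(\Gamma_h)\le h+2$.

Suppose $\pi_1(X)\cong\Gamma_h$ and $g\le h+1$. Since $H_1(X)=H_1(\Sigma_h)$, we have $g\ge h\ge2$, and $E$ has rank 0 or 2. The fibration is nontrivial, because $\pi_g$ is not nilpotent.

Let $\omega_g\in\bigwedge^2H_1(\Sigma_g)$ be the symplectic class. We have
$$[\Gamma_h,\Gamma_h]=\textstyle\bigwedge^2H_1(\Sigma_h)\big/\mathbb Z\omega_h .$$
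The defining relation of $\pi_g$ therefore gives $\rho(\omega_g)=\mu\,\omega_h$ for some integer $\mu$. So the cup product on the rank-$2h$ direct summand $A=\rho^*H^1(\Sigma_h)$ is $\mu$ times a unimodular form.

If a prime $p$ divided $\mu$, then $A/pA$ would be isotropic in $H^1(\Sigma_g;\mathbb Z/p)$. This would force $2h\le g\le h+1$, which is false. Hence $\mu=\pm1$ and $A$ is unimodular. Since $E$ is Poincaré dual to $A^\perp$, it is also unimodular, and
$$H_1(\Sigma_g)=E\oplus E^\perp.$$

If $E=0$, then $n_0=0$. Otherwise, identify $E$ symplectically with $H_1(T^2)$. Each nonseparating vanishing cycle is a primitive vector of $E$. Its twist acts on $E$ as a right-handed twist of the torus and acts trivially on $E^\perp$. These $n_0$ torus twists have product 1, so they define a genus-one Lefschetz fibration.

In either case, the first quoted result gives $\operatorname{sign}(X)=-\tfrac23n_0-n_1$. Since $\chi(X)=4-4g+n_0+n_1$,
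$$2\chi(X)+3\operatorname{sign}(X)=8-8g-n_1<4-4g.$$
This contradicts the second quoted result. ∎
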